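\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{Uniform Approximation and Arithmetic Progressions:\\ a Proof by Counting Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Adiceam's Khintchine type theorem for uniform approximation by
fractions with numerator and denominator in given arithmetic progressions. It uses only
Dirichlet's theorem, the convergence Borel--Cantelli lemma and the fact that the gaps of a
compact set have finite total length. The approximating function need only be
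non--increasing. Two applications of the method are included.
\end{abstract}

\section{Introduction and statement of the main result}

By Dirichlet's theorem, to every real number $\xi$ and every integer $N\ge1$ there
correspond coprime integers $h$ and $l$ with
\begin{equation}\label{dirichlet}
|l\xi-h|\,\le\,\frac1N \quad\mbox{and}\quad 1\le l\le N.
\end{equation}
This statement is \emph{uniform}: a solution exists for every $N$, and not merely for
infinitely many. The question considered here is how much must be given up in the first
inequality, for a typical $\xi$, when numerator and denominator are confined to arithmetic
progressions.

Fix integers $a,b\ge1$, $0\le r<a$ and $0\le s<b$, and put
\[
\Lambda:=(a\Z+r)\times(b\Z+s),\qquad M:=ab.
\]
Lebesgue measure is written $\lambda$, and the letter $Q$ in a sum or an intersection runs
over integers.

\begin{defi}
Let $\Psi:[1,\infty)\to(0,\infty)$. For an integer $Q\ge1$, let $E_Q$ be the set of
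$\xi\in\R$ for which some $(p,q)\in\Lambda$ satisfies
\begin{equation}\label{system}
|q\xi-p|\,\le\,\Psi(Q)\quad\mbox{and}\quad 1\le q\le Q.
\end{equation}
The set $\U(\Psi)$ consists of those $\xi$ which belong to $E_Q$ for all large $Q$.
\end{defi}

\begin{thm}\label{main}
Let $\Psi:[1,\infty)\to(0,\infty)$ be non--increasing and let $(r,s)\neq(0,0)$. Then
\[
\lambda\left(\U(\Psi)\right)=
\begin{cases}
\texttt{ZERO} & \mbox{if } \sum_{Q=1}^{\infty}\frac{1}{Q^2\Psi(Q)}=\infty,\\[2ex]
\texttt{FULL} & \mbox{if } \sum_{Q=1}^{\infty}\frac{1}{Q^2\Psi(Q)}<\infty.
\end{cases}
\]
\end{thm}

This is the main result of Adiceam's paper~\cite[Corollary~2]{adiceam}, which extends an
earlier theorem of Hartman~\cite{hartman} on odd denominators. In~\cite{adiceam} it is also
assumed that $\Psi$ is continuous and that $Q\Psi(Q)$ is non--decreasing; neither
assumption is needed here. The original proof first describes uniform approximability in
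terms of partial quotients. It then combines a Borel--Bernstein type lemma, based on the
mixing of the Gauss map and a second moment estimate, with L\'evy's theorem on the growth of
denominators and an ergodic zero--one law.

The same series has since appeared in inhomogeneous approximation. Kleinbock and
Wadleigh~\cite{kw} showed, by exponential mixing on the space of grids, that it governs
uniform approximation for almost every pair made of a matrix and a shift.
Neckrasov~\cite{neckrasov} gave a simple deduction of their theorem from the
Khintchine--Groshev theorem by transference. These results say nothing about a prescribed
shift. The work closest to the present one is that of Kim and Kim~\cite{kimkim}, who fix a
non--integral shift of the numerator and obtain the divergence case from transference and
the ubiquity theory of~\cite{bdv}. In the same spirit, Theorem~\ref{main} could be reduced
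by transference to Khintchine's asymptotic theorem with congruence
conditions~\cite{hs,harman,nrs}. Each of these routes hands the main difficulty, that of
showing that a limsup set has full measure, to a substantial theorem.

The proof below replaces that step with a count. Suppose that~\eqref{system} is solvable
for all large $Q$ on a compact set $F$ of positive measure. The fractions from a suitable
second residue class must then keep away from $F$, although they come close to most of its
points. This forces $F$ to have at least a constant times $\Psi(Q)^{-2}$ gaps of length at
least $\Psi(Q)/Q$. As the gaps have finite total length, the series converges. No continued
fractions, overlap estimates, density theorem or zero--one law are involved, and a single
covering lemma serves for both halves of the theorem.

\begin{rem}
Two of the ingredients are classical. Lemma~\ref{cover} joins the usual proof of
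Kronecker's theorem in dimension one to the usual proof that the rationals are
ubiquitous~\cite{bdv}. Inequality~\eqref{transfer} is the easy half of the transference
principle~\cite[Chapter~V]{cassels}, on which~\cite{kimkim,neckrasov} also rest. What is
contributed here is the conclusion by counting gaps. Summing over the complement of a closed
set is an old idea in analysis, found in the Marcinkiewicz integral~\cite[Chapter~I]{stein}
and in the work of Besicovitch and Taylor~\cite{bt}, but no earlier use of it to prove a
Khintchine type theorem is known to us.
\end{rem}

Section~\ref{secproof} contains the whole proof of Theorem~\ref{main}.
Section~\ref{secappl}, on which that proof does not depend, applies the same tools to two
other statements from~\cite{adiceam}.

\section{Proof of the result on uniform approximation}\label{secproof}

A \emph{class} is a coset of $M\Z^2$ in $\Z^2$. Note that $\Lambda$ contains the class
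$(r,s)+M\Z^2$. The letter $I$ denotes an interval $[t,t+1]$ with $t\in\Z$. The \emph{gaps}
of a non--empty compact set $F\subset I$ are the connected components of
$(t-1,t+2)\setminus F$. They are disjoint open intervals of total length at most $3$, and
each has an endpoint in $F$.

\subsection{Some auxiliary results}

\begin{lem}\label{cover}
Let $\Gamma$ be a class, $N\ge1$ an integer and $\eps>0$. For every $\xi\in I$ outside a set
of measure at most $2\eps$, there is $(p,q)\in\Gamma$ with
\[
MN\le q\le 2MN\quad\mbox{and}\quad |q\xi-p|\,\le\,\frac{2M}{\eps N}.
\]
\end{lem}

\begin{proof}
For a given $l\ge1$, the set of $\xi\in I$ such that $l\xi$ is within $1/N$ of an integer
has measure at most $2/N$. Discard these sets for $1\le l\le\eps N$; their union has measure
at most $2\eps$. For any remaining $\xi$, the coprime integers in~\eqref{dirichlet} satisfy
$\eps N<l\le N$.

Take $(p',q')\in\Gamma$ with $MN\le q'<MN+M$. Modulo $1$, the numbers $nh/l$ with
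$0\le n<l$ are all the multiples of $1/l$. Hence there are integers $m$ and $0\le n<l$ with
\[
\left|\frac{q'\xi-p'}{M}+\frac{nh}{l}-m\right|\,\le\,\frac1l .
\]
The point $(p,q):=(p'+Mm,\,q'+Mn)$ lies in $\Gamma$ and satisfies
\begin{equation}\label{kronecker}
q'\le q\le q'+M(l-1)\quad\mbox{and}\quad
|q\xi-p|\,\le\,M\left(\frac1l+|l\xi-h|\right).
\end{equation}
Thus $MN\le q\le2MN$ and $|q\xi-p|\le 2M/l\le 2M/(\eps N)$.
\end{proof}

\begin{lem}\label{gaps}
Let $\Gamma$ be a class, $F\subset I$ a compact set of measure $\mu>0$, and $N$ a positive
integer with $N^2>8/\mu$. Assume that every fraction $u/v$ with $(u,v)\in\Gamma$ and
$MN\le v\le2MN$ is at distance at least $\rho>0$ from $F$. Then $F$ has at least
$\mu^2N^2/32$ gaps of length at least $\rho$.
\end{lem}

\begin{proof}
By Lemma~\ref{cover} with $\eps=\mu/4$, the points of $F$ within distance
$\delta:=8/(\mu N^2)<1$ of such a fraction have measure at least $\mu/2$. A fraction that
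close to $F$ lies in a gap, and this gap has length at least $\rho$ since it has an endpoint
in $F$. On the other hand, the points of $F$ within $\delta$ of a given gap lie in two
intervals of length $\delta$, one at each end of it. The number of gaps of length at least
$\rho$ is therefore at least $(\mu/2)/(2\delta)=\mu^2N^2/32$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}

\begin{proof}[Proof of the convergent part]
For $j\ge2$, put $Q_j:=2^jM$ and $\eps_j:=8M^2/(Q_j\Psi(Q_j))$. The series $\sum_j\eps_j$
converges, because
\[
\sum_{Q_j\le Q<2Q_j}\frac{1}{Q^2\Psi(Q)}\,\ge\,\frac{1}{4Q_j\Psi(Q_j)}.
\]
Apply Lemma~\ref{cover} to the class $(r,s)+M\Z^2$ with $N=2^{j-2}$ and $\eps=\eps_j$. By
the Borel--Cantelli lemma, for almost every $\xi\in I$ and all large $j$ there is
$(p,q)\in\Lambda$ with $1\le q\le Q_j/2$ and $|q\xi-p|\le\Psi(Q_j)$. This pair
solves~\eqref{system} whenever $Q_j/2\le Q\le Q_j$, so $\xi\in\U(\Psi)$. As $I$ is
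arbitrary, $\U(\Psi)$ has full measure.
\end{proof}

\begin{proof}[Proof of the divergent part]
The divergence of the series forces the non--increasing function $\Psi$ to tend to zero.
Suppose that $\U(\Psi)$ is not null. Each $E_Q$ is closed, being a locally finite union of
closed intervals. So for some $I$ and some $Q_0$, the compact set
\[
F:=I\cap\bigcap_{Q\ge Q_0}E_Q
\]
has measure $\mu>0$.

Let $\Gamma$ be the class of $(a,0)$ if $s\neq0$, and the class of $(0,b)$ if $s=0$ (in
which case $r\ne0$). For $(u,v)\in\Gamma$ and $(p,q)\in\Lambda$, the integer $uq-vp$ is
congruent modulo $ab$ to $as$ in the first case and to $-br$ in the second. In particular,
it is never zero.

Let $Q\ge Q_0$ be so large that $N:=\lfloor 1/(4M\Psi(Q))\rfloor$ satisfies $N^2>8/\mu$.
Take $(u,v)\in\Gamma$ with $MN\le v\le2MN$, so that $v\Psi(Q)\le1/2$. For $\xi\in F$ and a
solution $(p,q)\in\Lambda$ of~\eqref{system},
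\begin{equation}\label{transfer}
1\,\le\,|uq-vp|\,=\,|v(q\xi-p)-q(v\xi-u)|\,\le\,v\Psi(Q)+Q\,|v\xi-u|.
\end{equation}
Hence $|\xi-u/v|\ge1/(2vQ)\ge\Psi(Q)/Q$. Since $N\ge1/(8M\Psi(Q))$, Lemma~\ref{gaps} shows
that the number $n_Q$ of gaps of $F$ of length at least $\Psi(Q)/Q$ satisfies
\begin{equation}\label{count}
n_Q\,\ge\,\frac{\mu^2}{2^{11}M^2}\cdot\frac{1}{\Psi(Q)^2}\qquad\mbox{for all large }Q.
\end{equation}

Now let $G$ be a gap, and let $R$ be the least integer $Q\ge1$ with
$\Psi(Q)/Q\le\lambda(G)$. Then $G$ is counted in $n_Q$ only when $Q\ge R$, and
\[
\sum_{Q\ge R}\frac{\Psi(Q)}{Q^2}\,\le\,\frac{2\Psi(R)}{R}\,\le\,2\lambda(G).
\]
Summing over the gaps gives
\[
\sum_{Q\ge1}n_Q\,\frac{\Psi(Q)}{Q^2}\,\le\,2\sum_G\lambda(G)\,\le\,6.
\]
By~\eqref{count}, the series $\sum_Q 1/(Q^2\Psi(Q))$ converges, which is a contradiction.
\end{proof}

\section{Some applications}\label{secappl}

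The pair $(r,s)$ is arbitrary in this section. The first application is the divergence half
of Khintchine's asymptotic theorem in arithmetic progressions; see~\cite{hs,harman}
and~\cite[Theorem~2]{adiceam}. The coprimality refinement obtained in~\cite{adiceam} is not
considered here.

\begin{prop}
If $\Psi:[1,\infty)\to(0,\infty)$ is non--increasing and $\sum_n n\Psi(n)=\infty$, then for
almost every $\xi$ there are infinitely many $(p,q)\in\Lambda$ with $q\ge1$ and
$|\xi-p/q|<\Psi(q)$.
\end{prop}

\begin{proof}
Otherwise, for some $I$ and $Q_0$, the compact set $F$ of those $\xi\in I$ with
$|\xi-p/q|\ge\Psi(q)$ for all $(p,q)\in\Lambda$, $q\ge Q_0$, has positive measure. By
Lemma~\ref{gaps} there is $c>0$ such that, for all large $N$, the set $F$ has at least
$cN^2$ gaps of length at least $\Psi(2MN)$. List the lengths of the gaps as
$g_1\ge g_2\ge\cdots$. For large $N$ there are at least $cN$ indices $i$ with
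$c(N-1)^2<i\le cN^2$, and $g_i\ge\Psi(2MN)$ for each of them. Since $\sum_i g_i\le3$, the
series $\sum_N N\Psi(2MN)$ converges. By monotonicity, so does $\sum_n n\Psi(n)$.
\end{proof}

The second application is non--metrical. It is the criterion~\cite[Theorem~3]{adiceam} from
which Theorem~\ref{main} was first derived, and it follows from~\eqref{kronecker}
and~\eqref{transfer}. Let $\xi$ be irrational, with partial quotients $a_k$ and convergents
$p_k/q_k$. Recall that $|q_{k-1}\xi-p_{k-1}|\le1/q_k$ and $a_k\le q_k/q_{k-1}\le2a_k$ for
$k\ge1$.

Call $k\ge1$ \emph{exceptional} if $uq-vp\neq0$ for all $(p,q)\in\Lambda$, where
$(u,v)=(p_{k-1},q_{k-1})$. As $u$ and $v$ are coprime, this means that no integer multiple
of $(u,v)$ lies in $\Lambda$. These are the indices singled out in~\cite{adiceam}: indeed,
$k$ fails to be exceptional exactly when $\gcd(bu,av)$ divides $su-rv$, and then
$\gcd(u,a)\mid r$ and $\gcd(v,b)\mid s$ hold automatically.

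\begin{prop}
Let $\Psi$ be non--increasing and put $\widetilde\Psi(x):=x\Psi(x)$. Assume that there are
$\gamma>0$ and $\kappa,\eta\ge1$ such that, for all real $x\ge1$,
\[
\widetilde\Psi(x)\ge\gamma,\qquad \widetilde\Psi(x)\le\kappa\widetilde\Psi(2x),\qquad
\widetilde\Psi(x)\le\eta\widetilde\Psi(M(x+1)).
\]
Then $\xi\in\U(c\Psi)$ for some $c>0$ if and only if there is $A>0$ with
$a_k\le A\widetilde\Psi(q_k)$ for every exceptional $k$. In that case the system for $c\Psi$
is solvable for all $Q\ge M$, with $c=M^2\max\{8\eta A,\gamma^{-1}\}$.
\end{prop}

\begin{proof}
Let $\xi\in\U(c\Psi)$, let $k$ be large and exceptional, and take
$Q=\lceil q_k/2\rceil\le2q_k/3$. Inequality~\eqref{transfer}, applied to $c\Psi$ and
$(u,v)=(p_{k-1},q_{k-1})$, gives
\[
\frac13\,\le\,c\,q_{k-1}\Psi(q_k/2)\,\le\,\frac{2c\kappa\widetilde\Psi(q_k)}{a_k}.
\]
The finitely many remaining indices are absorbed by enlarging $A$.

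Conversely, let $Q\ge M$, put $x:=Q/M$ and choose $k\ge1$ with $q_{k-1}\le x<q_k$. If $k$ is
not exceptional, then $\Lambda$ contains $(p,q)=d\,(p_{k-1},q_{k-1})$ for some
$1\le d\le M$. Thus $1\le q\le Q$ and
\[
|q\xi-p|\,\le\,M/q_k\,\le\,M^2/Q\,\le\,M^2\gamma^{-1}\Psi(Q).
\]
If $k$ is exceptional, note that~\eqref{kronecker} was obtained from the coprimality of $h$
and $l$ alone. Use it with $(h,l)=(p_{k-1},q_{k-1})$ and a point $(p',q')\in\Lambda$ with
$1\le q'\le M$. It yields $(p,q)\in\Lambda$ with $1\le q\le Mq_{k-1}\le Q$ and
\[
|q\xi-p|\,\le\,\frac{2M}{q_{k-1}}\,\le\,\frac{4Ma_k}{q_k}\,\le\,4MA\Psi(q_k)
\,\le\,4MA\Psi(x)\,\le\,8\eta AM^2\Psi(Q).
\]
The last step holds because
$\Psi(x)\le\eta M(1+1/x)\Psi(M(x+1))\le2\eta M\Psi(Q)$.
\end{proof}

\end{document}
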